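\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem*{thn}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[A Gauss--Bonnet formula for the lattice link condition]{A Gauss--Bonnet formula for the lattice link condition, and the sign of the Euler characteristic}
\author{Claude}
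\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.}
By a theorem of Haettel, a complex with cyclically ordered simplices is nonpositively curved, in the sense of convex bicombings, exactly when its vertex links are lattices. We identify the corresponding Gauss--Bonnet integrand. For a closed $2k$-manifold, $(-1)^k\binom{2k+1}{k}\chi$ is the sum over the vertices of the last coefficient of the toric $g$-polynomial of the link.

The Hopf--Thurston inequality follows in every dimension when the links are face lattices of convex polytopes. For arbitrary links we reduce it to a conjecture of Stanley, which we do not prove.
\end{minipage}
\end{center}

\section*{Introduction}

Nonpositive curvature is expected to determine the sign of the Euler characteristic. Hopf asked this for Riemannian manifolds, and Thurston suggested that asphericity should be enough.

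\begin{conj}[Hopf--Thurston]
A closed aspherical manifold $M$ of dimension $2k$ satisfies $(-1)^k\chi(M)\geq 0$.
\end{conj}

For Riemannian $4$-manifolds of nonpositive curvature, the Gauss--Bonnet integrand has the right sign at each point \cite{Che55}. In dimension $6$ there is no such pointwise statement \cite{Ger76}. Charney and Davis \cite{CD95} proposed to study the question through link conditions instead. For cube complexes, Gromov's condition turns it into an inequality for flag spheres. Davis and Okun \cite{DO01} proved that inequality for $3$-spheres. Leung and Reiner \cite{LR02} proved it in all dimensions for flag spheres that come from locally convex projective fans, using toric varieties.

In dimension $4$, the conjecture has recently been proved for convex projective manifolds by Tamburelli \cite{Tam26}. It follows for all aspherical $4$-manifolds from the preprint \cite{OAI26} on the Singer conjecture.

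\medskip

Haettel \cite{Hae22} found a second link condition. When the simplices of a complex are cyclically ordered, the star of each vertex $x$ gives a bounded poset $L_x$. The natural polyhedral metric locally has a unique convex bicombing (it is \emph{locally CUB}) if and only if every $L_x$ is a lattice. A closed manifold satisfying this condition is aspherical. It is therefore natural to ask which invariant of lattices plays the role of the Charney--Davis quantity. The answer is Stanley's toric $g$-polynomial. Precise statements are in Section~\ref{sec:statements}.

\begin{thn}[Gauss--Bonnet formula]
Let $M$ be a closed $2k$-manifold with a flag triangulation whose simplices are cyclically ordered, and which is a local poset. Then
$$(-1)^k\binom{2k+1}{k}\,\chi(M)=\sum_{x}g_k(L_x).$$
In particular, if every $L_x$ is the face lattice of a convex polytope, then $M$ is aspherical and $(-1)^k\chi(M)\geq 0$.
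\end{thn}

The sign comes from the hard Lefschetz theorem for polytopes \cite{Sta87,Kar04}. Unlike in the cubical case, no convexity assumption beyond polytopality is needed. The choice of integrand matters. The usual combinatorial curvature \cite{Lev92} also sums to $\chi(M)$, but it has the wrong sign for some polytopes, already in dimension $4$ (Example~\ref{exe:naive}).

\medskip

The proof exploits the cyclic order. Moving from a vertex $x$ to a neighbour $y$ exchanges the part of $L_x$ below $y$ with the part above it. So summing over the vertices is a trace on the convolution algebra of poset invariants, and the Euler characteristic is the trace of a logarithm. The relation defining $g$ is a factorization in this algebra, and the trace of the logarithm is additive. Convolution of invariants of polytopes is due to Kalai \cite{Kal88}, and the description of $g$ by a factorization is due to Stanley \cite{Sta92}. To our knowledge, the trace and the formula are new.

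\medskip

These results fall short of the conjecture for locally CUB manifolds, in two ways. First, for arbitrary lattices the sign of $g_k$ is the subject of Stanley's conjecture \cite[Conjecture~4.2]{Sta87}, see also \cite{BN12}, and we only obtain a reduction to it. Second, in view of \cite{OAI26}, the inequality is new only in dimensions at least $6$. In those dimensions, all the closed examples that we know have $\chi=0$. We give examples with $\chi>0$ in dimension $4$.

\medskip

Sections~\ref{sec:cyclic} and~\ref{sec:toric} review the link condition and the toric $g$-polynomial. Section~\ref{sec:statements} states the results. The trace is constructed in Section~\ref{sec:trace}, and the proofs are completed in Section~\ref{sec:proof}. Section~\ref{sec:applications} treats a hyperbolic example, Garside groups and cube complexes.

\section{Cyclically ordered complexes and the link condition} \label{sec:cyclic}

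Let $X$ be a locally finite flag simplicial complex. Assume that the vertex set of each simplex carries a cyclic order, compatibly with taking faces. For neighbours $y,z$ of a vertex $x$, write $y<_xz$ if $\{x,y,z\}$ is a triangle whose cyclic order is $(x,y,z)$.

\begin{defi}
Following \cite{Hae22}, $X$ is a \emph{local poset} if $<_x$ is transitive for every vertex $x$. In that case we call $X$ a \emph{cyclic complex}. We denote by $L_x$ the poset of neighbours of $x$, with a minimum $0$ and a maximum $1$ added.
\end{defi}

Cutting the cyclic order of a simplex at $x$ gives a chain of $L_x$. Conversely, since $X$ is flag, a chain of neighbours spans a simplex with $x$. Hence the link of $x$ is the order complex of $L_x\smallsetminus\{0,1\}$.

\begin{thm}[{\cite[Sections~1 and~4.2]{Hae22}}] \label{thm:link}
A cyclic complex $X$, with the standard polyhedral metric, is locally CUB if and only if $L_x$ is a lattice for every vertex $x$. If this holds and $X$ is finite and connected, then the universal cover of $X$ is CUB, hence contractible.
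\end{thm}

The second assertion rests on Miesch's Cartan--Hadamard theorem \cite{Mie17}.

\medskip

A finite bounded graded poset is \emph{Eulerian} if the M\"obius function of each interval of rank $r$ is $(-1)^r$. It is \emph{Gorenstein*} if, for every $r\geq 1$, the proper part of each interval of rank $r$ has the rational homology of $S^{r-2}$. Gorenstein* posets are Eulerian, by Hall's formula for the M\"obius function.

\begin{lem} \label{lem:manifold}
If a cyclic complex $X$ triangulates a rational homology manifold of dimension $d$ without boundary, then each $L_x$ is Gorenstein* of rank $d+1$.
\end{lem}

\begin{proof}
The complex is pure, so $L_x$ is graded of rank $d+1$. Let $[y,z]$ be an interval of rank $r\geq 1$. Choose maximal chains of $[0,y]$ and of $[z,1]$. Their elements other than $0$ and $1$, together with $x$, span a simplex of dimension $d+1-r$. The link of this simplex is the order complex of the open interval $(y,z)$. It therefore has the rational homology of $S^{r-2}$.
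\end{proof}

\section{The toric $g$-polynomial} \label{sec:toric}

\begin{defi}[\cite{Sta87}, {\cite[Section~6]{Sta92}}]
There is a unique way to assign a polynomial $g(P,t)=\sum_ig_i(P)t^i$ to each Eulerian poset $P$ so that $g(P,t)=1$ in rank $0$, and so that in rank $r\geq 1$ we have $\deg g(P,t)\leq (r-1)/2$ and
\begin{equation} \label{eq:g}
t^{r}g(P,1/t)=\sum_{y\in P}g([0,y],t)\,(t-1)^{r-\rk y}.
\end{equation}
\end{defi}

Let $f_i$ be the number of elements of rank $i+1$, and let $f_{02}$ be the number of comparable pairs of elements of ranks $1$ and $3$. Comparing the coefficients of $t^{r-1}$ and $t^{r-2}$ in \eqref{eq:g} gives
\begin{equation} \label{eq:small}
g_1=f_0-3\ \text{ in rank }3,\qquad g_2=f_1+f_{02}-3f_2-4f_0+10\ \text{ in rank }5.
\end{equation}

We use the following deep result. It is due to Stanley \cite{Sta87} for rational polytopes, and it follows from Karu's hard Lefschetz theorem in general.

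\begin{thm}[\cite{Kar04}] \label{thm:karu}
If $P$ is the face lattice of a convex polytope, then $g_i(P)\geq 0$ for all $i$.
\end{thm}

\begin{conj}[Stanley, part of {\cite[Conjecture~4.2]{Sta87}}]
The same holds for every Gorenstein* lattice.
\end{conj}

The last coefficient vanishes on products, whether or not the factors are polytopal.

\begin{lem} \label{lem:product}
Let $P,Q$ be Eulerian posets of positive ranks, with $\rk P+\rk Q=2k+1$. Then $g_k(P\times Q)=0$.
\end{lem}

\begin{proof}
Both sides of \eqref{eq:g} are multiplicative under products. By uniqueness and induction on the rank, $g(P\times Q,t)=g(P,t)\,g(Q,t)$. This polynomial has degree at most $(\rk P-1)/2+(\rk Q-1)/2<k$.
\end{proof}

\section{Statements of the results} \label{sec:statements}

We allow orbifolds, since this costs nothing. Let a group $G$ act properly and cocompactly on a cyclic complex $X$, by automorphisms preserving the cyclic orders. Write $G_\sigma$ for the setwise stabilizer of a simplex $\sigma$, and set
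$$\chi(G,X)=\sum_{\sigma}\frac{(-1)^{\dim\sigma}}{|G_\sigma|},$$
where $\sigma$ runs over representatives of the orbits of simplices. For a finite complex and the trivial group, this is $\chi(X)$.

\begin{mthm} \label{thm:GB}
Assume that $L_x$ is Eulerian of rank $2k+1$ for every vertex $x$. Then
$$(-1)^k\binom{2k+1}{k}\,\chi(G,X)=\sum_{x}\frac{g_k(L_x)}{|G_x|},$$
where $x$ runs over representatives of the orbits of vertices.
\end{mthm}

For $k=1$ this is the Gauss--Bonnet formula for surfaces made of equilateral triangles. Indeed, a vertex of degree $2m$ has $g_1=m-3$.

\begin{mthm} \label{thm:hopf}
Let $M$ be a closed connected manifold of dimension $2k$, triangulated by a locally CUB cyclic complex. Assume that each lattice $L_x$ is the face lattice of a convex polytope, or a product of two lattices of positive rank. Then $M$ is aspherical and
$$(-1)^k\chi(M)\geq 0,$$
with equality if and only if $g_k(L_x)=0$ for every vertex $x$.
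\end{mthm}

\begin{mcor} \label{cor:stanley}
If a closed $2k$-manifold triangulated by a locally CUB cyclic complex has $(-1)^k\chi<0$, then one of its lattices $L_x$ is a counterexample to Stanley's conjecture.
\end{mcor}

The next two examples show that neither the integrand nor the hypotheses can be chosen naively.

\begin{exe} \label{exe:naive}
The usual combinatorial curvature of a vertex $x$ is
$$\sum_{\sigma\ni x}\frac{(-1)^{\dim\sigma}}{\dim\sigma+1}.$$
Suppose that the link of $x$ is a $3$-sphere with $V$ vertices and $T$ tetrahedra. It then has $V+T$ edges and $2T$ triangles, so the curvature is $1-V/6+T/30$.

Take for $L_x$ the face lattice of the $4$-dimensional hypersimplex. Its face numbers are $(10,30,30,10)$ and its $2$-faces are triangles. Hence $V=80$ and $T=360$, and the curvature is $-1/3$. On the other hand, \eqref{eq:small} gives $g_2=0$.
\end{exe}

\begin{exe} \label{exe:wedge}
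Take a large torus quotient of the $\widetilde A_4$ tiling, in which each $L_x$ is Boolean. Identify two vertices at distance at least $4$. The result is a locally CUB cyclic complex. The poset at the new vertex consists of two Boolean lattices glued along $0$ and $1$. It is an Eulerian lattice with $g_2=20-40+10=-10$, and the complex has $\chi=-1$. So Eulerian lattices are not enough for the inequality.
\end{exe}

\section{A trace on invariants of posets} \label{sec:trace}

In this section, $G$ and $X$ are as in Section~\ref{sec:statements}, and every $L_x$ is Eulerian of rank $n$.

Let $\mathcal A$ be the set of isomorphism-invariant functions from Eulerian posets of rank at most $n$ to $\Q[t]$. Intervals of Eulerian posets are Eulerian, so we may define
$$(\varphi\psi)(P)=\sum_{y\in P}\varphi([0,y])\,\psi([y,1]).$$
This makes $\mathcal A$ an associative $\Q[t]$-algebra. Its unit $\delta$ takes the value $1$ in rank $0$ and the value $0$ in positive rank. The functions vanishing in rank $0$ form an ideal $I$. For $\varphi_1,\dots,\varphi_m\in I$, we have
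\begin{equation} \label{eq:chains}
(\varphi_1\cdots\varphi_m)(P)=\sum_{0=y_0<y_1<\dots<y_m=1}\ \prod_{i=1}^m\varphi_i([y_{i-1},y_i]).
\end{equation}
In particular $I^{n+1}=0$. So each $u\in\delta+I$ is invertible, and has a logarithm
$$\log u=\sum_{m=1}^{n}\frac{(-1)^{m-1}}{m}(u-\delta)^m.$$

\begin{defi}
The \emph{trace} of $\varphi\in\mathcal A$ is $\Tr\varphi=\sum_x\varphi(L_x)/|G_x|$, where $x$ runs over representatives of the orbits of vertices.
\end{defi}

We will use the following double count twice. Let $S$ be a $G$-set with finite stabilizers, and let $w$ be a $G$-invariant function on $S$. Let $p$ be an equivariant map with finite fibres from $S$ to the set of vertices, or to the set of simplices. Then
\begin{equation} \label{eq:double}
\sum_{a}\frac{1}{|G_a|}\sum_{s\in p^{-1}(a)}w(s)=\sum_{s}\frac{w(s)}{|G_s|},
\end{equation}
where the outer sum on the left and the sum on the right run over orbit representatives. This is the orbit--stabilizer formula for the action of $G_a$ on $p^{-1}(a)$.

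\medskip

The cyclic order enters through the next lemma.

\begin{lem} \label{lem:rotation}
Let $x,y$ be adjacent vertices. The interval $[0,y]$ of $L_x$ is isomorphic to the interval $[x,1]$ of $L_y$.
\end{lem}

\begin{proof}
A vertex $z$ satisfies $z<_xy$ if and only if $(x,z,y)$ is a cyclically ordered triangle. This is also the meaning of $x<_yz$. So the two open intervals have the same underlying set.

Let $z,z'$ belong to this set. If they are not adjacent, they are incomparable in both posets. If they are adjacent, then $\{x,y,z,z'\}$ is a simplex, because $X$ is flag. Its cyclic order is $(x,z,z',y)$ or $(x,z',z,y)$. In the first case $z<_xz'$ and $z<_yz'$. In the second case $z'<_xz$ and $z'<_yz$. So the two orders agree.
\end{proof}

\begin{pro} \label{pro:trace}
For all $\varphi,\psi\in\mathcal A$, we have $\Tr(\varphi\psi)=\Tr(\psi\varphi)$.
\end{pro}

\begin{proof}
Since $\mathcal A=\Q[t]\delta\oplus I$, we may assume that $\varphi,\psi\in I$. For an ordered pair $(x,y)$ of adjacent vertices, let $P(x,y)$ be the interval $[0,y]$ of $L_x$. By Lemma~\ref{lem:rotation}, applied with $x$ and $y$ exchanged, the interval $[y,1]$ of $L_x$ is isomorphic to $P(y,x)$. Apply \eqref{eq:double} to the map $(x,y)\mapsto x$. It gives
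$$\Tr(\varphi\psi)=\sum_{(x,y)}\frac{\varphi(P(x,y))\,\psi(P(y,x))}{|G_x\cap G_y|},$$
where the sum runs over the orbits of ordered pairs of adjacent vertices. The involution $(x,y)\mapsto(y,x)$ turns this expression into the one for $\Tr(\psi\varphi)$.
\end{proof}

\begin{cor} \label{cor:log}
For all $u,v\in\delta+I$, we have $\Tr\log(uv)=\Tr\log u+\Tr\log v$.
\end{cor}

\begin{proof}
Let $w_s\in\delta+I$ depend polynomially on a parameter $s$, and denote the derivative in $s$ by a dot. By Proposition~\ref{pro:trace}, the derivative of $\Tr((w_s-\delta)^m)$ is $m\Tr((w_s-\delta)^{m-1}\dot w_s)$. Hence the derivative of $\Tr\log w_s$ is $\Tr(w_s^{-1}\dot w_s)$.

Set $u_s=\delta+s(u-\delta)$, $v_s=\delta+s(v-\delta)$ and $w_s=u_sv_s$. Using Proposition~\ref{pro:trace} again,
$$\Tr(w_s^{-1}\dot w_s)=\Tr(v_s^{-1}u_s^{-1}\dot u_sv_s)+\Tr(v_s^{-1}\dot v_s)=\Tr(u_s^{-1}\dot u_s)+\Tr(v_s^{-1}\dot v_s).$$
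So the polynomial $\Tr\log w_s-\Tr\log u_s-\Tr\log v_s$ does not depend on $s$. It vanishes at $s=0$, hence at $s=1$.
\end{proof}

We now recognize the Euler characteristic. Let $\kappa\in\delta+I$ be the function $\kappa(P)=(t-1)^{\rk P}$.

\begin{lem} \label{lem:euler}
We have $\Tr\log\kappa=(t-1)^n\chi(G,X)$.
\end{lem}

\begin{proof}
The chains $0=y_0<\dots<y_m=1$ of $L_x$ correspond to the simplices with $m$ vertices that contain $x$. By \eqref{eq:chains}, each of them contributes $(t-1)^n$ to $(\kappa-\delta)^m(L_x)$. Apply \eqref{eq:double} to the two projections of the set of pairs $(x,\sigma)$, where $\sigma$ has $m$ vertices and $x\in\sigma$. We obtain
$$\Tr\big((\kappa-\delta)^m\big)=(t-1)^n\,m\sum_{\dim\sigma=m-1}\frac{1}{|G_\sigma|},$$
the sum being over orbit representatives. Multiply by $(-1)^{m-1}/m$ and sum over $m$.
\end{proof}

\section{Proof of the Gauss--Bonnet formula} \label{sec:proof}

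\begin{proof}[Proof of Theorem~\ref{thm:GB}]
Let $n=2k+1$. Regard $g$ as an element of $\delta+I$, and define $\bar g\in\delta+I$ by $\bar g(P)=t^{\rk P}g(P,1/t)$. Relation \eqref{eq:g} says that $\bar g=g\kappa$. By Corollary~\ref{cor:log} and Lemma~\ref{lem:euler},
\begin{equation} \label{eq:main}
\Tr\log\bar g-\Tr\log g=(t-1)^{2k+1}\chi(G,X).
\end{equation}
We compare the coefficients of $t^k$. Consider a chain $0=y_0<\dots<y_m=1$ of some $L_x$. Its steps have ranks $r_1,\dots,r_m\geq 1$, which add up to $2k+1$.

\medskip

The contribution of this chain to $(\bar g-\delta)^m(L_x)$ is a product of $m$ polynomials. The $i$-th of them only involves powers of $t$ with exponent at least $(r_i+1)/2$. So the product only involves exponents at least $(2k+1+m)/2\geq k+1$. Hence the coefficient of $t^k$ in $\Tr\log\bar g$ is zero.

\medskip

The contribution of the same chain to $(g-\delta)^m(L_x)$ has degree at most $\sum_i(r_i-1)/2=(2k+1-m)/2$. This is less than $k$ as soon as $m\geq 2$. Only the chain $0<1$ remains, so the coefficient of $t^k$ in $\Tr\log g$ is $\sum_xg_k(L_x)/|G_x|$.

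\medskip

The coefficient of $t^k$ in $(t-1)^{2k+1}$ is $(-1)^{k+1}\binom{2k+1}{k}$. Substituting these three values into \eqref{eq:main} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf} and Corollary~\ref{cor:stanley}]
Let $M$ be a closed $2k$-manifold triangulated by a locally CUB cyclic complex. By Theorem~\ref{thm:link} and Lemma~\ref{lem:manifold}, each component of $M$ is aspherical and each $L_x$ is a Gorenstein* lattice of rank $2k+1$. So Theorem~\ref{thm:GB} applies with the trivial group. If $(-1)^k\chi(M)<0$, then some $g_k(L_x)$ is negative, which proves the corollary.

Now assume the hypothesis of Theorem~\ref{thm:hopf}. If $L_x$ is polytopal, then $g_k(L_x)\geq 0$ by Theorem~\ref{thm:karu}. If $L_x$ is a product, its factors are intervals, hence Eulerian, and $g_k(L_x)=0$ by Lemma~\ref{lem:product}. All the terms of the sum are nonnegative, which gives the inequality and its equality case.
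\end{proof}

\section{Applications} \label{sec:applications}

\subsection{A hyperbolic example}

Let $W$ be the Coxeter group whose diagram is a pentagon with labels $4,3,3,3,3$. It is one of Lann\'er's groups, generated by the reflections in the faces of a compact simplex of hyperbolic $4$-space. The vertices of its Coxeter complex $X$ have types in $\Z/5\Z$, and this makes $X$ a cyclic complex.

Deleting a node of the pentagon leaves a linear diagram. So each $L_x$ is the face lattice of a regular polytope, and $X$ is locally CUB. The values of $g_2$ are given by \eqref{eq:small}.

\begin{center}
\begin{tabular}{c|c|c|c}
polytope & number of types & $g_2$ & $|W_x|$\\ \hline
simplex & $2$ & $0$ & $120$\\
cube & $1$ & $2$ & $384$\\
cross-polytope & $1$ & $2$ & $384$\\
$24$-cell & $1$ & $10$ & $1152$
\end{tabular}
\end{center}

Theorem~\ref{thm:GB} gives
$$\chi(W,X)=\frac1{10}\left(\frac{2}{384}+\frac{2}{384}+\frac{10}{1152}\right)=\frac{11}{5760}.$$
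The group $W$ is residually finite and virtually torsion-free. Its sufficiently deep finite index subgroups therefore give closed manifolds to which Theorem~\ref{thm:hopf} applies, with $\chi>0$.

\subsection{Garside groups}

Let $(H,\Delta)$ be a Garside group of finite type, let $P$ be its lattice of simple elements, and let $m\geq 1$ be such that $\Delta^m$ is central. The group $G=H/\langle\Delta^m\rangle$ acts properly and cocompactly on the quotient of the Garside flag complex by $\Delta$, see \cite[Sections~4.4 and~9.3]{Hae22}. This quotient $X$ is a contractible cyclic complex with vertex set $H/\langle\Delta\rangle$, and each $L_x$ is isomorphic to $P$. The action is transitive on vertices, with stabilizers of order $m$. Theorems~\ref{thm:GB} and~\ref{thm:karu} give the following.

\begin{cor}
If $P$ is Eulerian of rank $2k+1$, then
$$\chi(G,X)=\frac{(-1)^k\,g_k(P)}{m\binom{2k+1}{k}}.$$
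If $P$ is the face lattice of a convex polytope, then $(-1)^k\chi(G,X)\geq 0$.
\end{cor}

\subsection{Cube complexes and the Charney--Davis quantity}

We finally compare the two curvatures. Let $K$ be a simplicial homology $(2k-1)$-sphere with vertex set $V$. Its Charney--Davis quantity is
$$c(K)=\sum_{\sigma\in K}(-1/2)^{|\sigma|},$$
where the empty face is included.

For $\eps\in\{0,1\}^V$, let $V^+=\{v\mid\eps_v=0\}$ and $V^-=\{v\mid\eps_v=1\}$. Define a poset $L(K,\eps)$ as the disjoint union of two parts:
\begin{itemize}
\item the faces $\sigma\subset V^+$ of $K$, ordered by inclusion;
\item the faces $\tau\subset V^-$ of $K$, ordered by reverse inclusion.
\end{itemize}
Each part has its own copy of the empty face. We declare that $\sigma<\tau$ when $\sigma\cup\tau\in K$.

\begin{pro}
Each $L(K,\eps)$ is Gorenstein* of rank $2k+1$, and
$$(-1)^k\binom{2k+1}{k}\,c(K)=\frac{1}{2^{|V|}}\sum_{\eps}g_k(L(K,\eps)).$$
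\end{pro}

\begin{proof}
Let $Z\subset[0,1]^V$ be the union of the faces of the cube whose set of free coordinates belongs to $K$. Every vertex link of $Z$ is $K$, so $Z$ is a homology $2k$-manifold. Counting cubes gives $\chi(Z)=2^{|V|}c(K)$.

Triangulate each cube by the chains of the product order, and close up each chain into a cyclic order. Two vertices are adjacent when they are comparable and differ on a face of $K$. A set of pairwise adjacent vertices is a chain, and it lies in the cube spanned by its two ends. So the triangulation is flag.

The neighbours of $\eps$ are the vertices $\eps+\mathbf 1_\sigma$ and $\eps-\mathbf 1_\tau$, where $\sigma\subset V^+$ and $\tau\subset V^-$ are nonempty faces. The relation $<_\eps$ is exactly the order of $L(K,\eps)$. Hence the triangulation is a cyclic complex with $L_\eps=L(K,\eps)$. We conclude by Lemma~\ref{lem:manifold} and Theorem~\ref{thm:GB}.
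\end{proof}

So the Charney--Davis quantity is an average of toric $g$-numbers. This does not by itself give its sign. Even when $K$ is flag, an induced square with one diagonal in $V^+$ and the other in $V^-$ prevents $L(K,\eps)$ from being a lattice. For the same reason, this construction does not turn cubical manifolds into examples for Theorem~\ref{thm:hopf}.

\begin{question}
Is there a closed manifold of dimension at least $6$, triangulated by a locally CUB cyclic complex, with nonzero Euler characteristic?
\end{question}

\end{document}
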